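\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\tr}{tr}
\numberwithin{equation}{section}

\begin{document}

\title[Niho Binomials and Subiaco/Adelaide Hyperovals]
{Niho Binomials and Subiaco/Adelaide Hyperovals:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Helleseth, Kholosha and Mesnager showed that two families of binomial
Niho bent functions correspond to the Subiaco and Adelaide
o-polynomials, and deduced that the first family needs no fifth-power
condition on its coefficient. We prove these results from first
principles. Bentness follows from one norm computation, and the
correspondence from checking two coefficients in each family. Neither
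the bentness of the binomials nor the existence of the hyperovals is
assumed.
\end{abstract}

\maketitle

\section{Introduction and Preliminaries}
A Boolean function in $n=2m$ variables is bent if it lies as far as
possible from all affine functions. The notion goes back to Rothaus
\cite{Ro76} and Dillon \cite{Di74}. Carlet and Mesnager \cite{CaMe11}
tied it to finite geometry: the bent functions that are linear on the
elements of a Desarguesian spread are described by o-polynomials, and
hence by hyperovals. In \cite{HeKhMe12}, two very simple families of
such functions were matched with two very complicated families of
o-polynomials. We fix the notation first, and discuss that result and
its proofs in Subsection~\ref{subsec:Niho}.

\subsection{Trace, norm and polar form}
Let $q=2^m$, $F=\mathbb F_q$ and $K=\mathbb F_{q^2}$, and let $\tr$ be
the absolute trace of $F$. For $t\in K$ write
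\[\bar t=t^q,\qquad T(t)=t+\bar t,\qquad N(t)=t\bar t,\qquad
|t|=N(t)^{1/2}.\]
The unit circle $S=\{v\in K: N(v)=1\}$ is a cyclic group of order
$q+1$, and $T(v)\neq0$ for $v\in S\setminus\{1\}$. Each $t\in K^*$ is
uniquely $\rho v$ with $\rho=|t|\in F^*$ and $v\in S$. We use two facts
about the norm:
\begin{gather}
\label{eq:polar}
N\Big(\sum_i x_i\Big)=\sum_i N(x_i)+\sum_{i<j}T(x_i\bar x_j),\\
\label{eq:one}
T(y)=1\quad\Longrightarrow\quad\tr(N(y))=1 .
\end{gather}
The first comes from multiplying out. In the second, $N(y)=y^2+y$, so
$\tr(N(y))=\sum_{i=0}^{m-1}(y^2+y)^{2^i}$ telescopes to $y^q+y=1$.

The Walsh transform of $\varphi:K\to\mathbb F_2$ is
\[\hat\chi_\varphi(c)=\sum_{t\in K}(-1)^{\varphi(t)+\tr(T(ct))},
\qquad c\in K,\]
and $\varphi$ is \emph{bent} if all its Walsh values are $\pm q$. Every
$\varphi$ satisfies Parseval's identity
$\sum_c\hat\chi_\varphi(c)^2=q^4$.

\subsection{Class $\mathcal H$ and o-polynomials}
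An \emph{o-polynomial} is a permutation $G$ of $F$ that fixes $0$ and
$1$ and for which $G(z)+\gamma z$ is $2$-to-$1$ whenever
$\gamma\in F^*$. Equivalently, $G$ fixes $0$ and $1$, and its graph
forms a hyperoval together with the infinite points of the two axes.

Suppose that $P:K\to F$ satisfies $P(xt)=xP(t)$ for $x\in F$, and let
$\varphi=\tr\circ P$. In a basis $(u,1)$ of $K$ over $F$, the value
$\varphi(ux+y)$ is $\tr(xP(u+y/x))$ for $x\ne0$ and $\tr(P(1)y)$ for
$x=0$. This is the bivariate shape of the class $\mathcal H$ of
\cite{CaMe11}, and the mapping attached to $\varphi$ there is
\begin{equation}\label{eq:G}
G(z)=P(u+z)+P(1)z,\qquad z\in F.
\end{equation}
If $(G(z)+G(0))/(G(1)+G(0))$ is an o-polynomial, we call it
\emph{the o-polynomial of $\varphi$} in this basis.

\subsection{Niho bent functions}\label{subsec:Niho}
Take a Niho exponent $d=(q-1)\sigma+1$ and put $k=2\sigma-1$, so that
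\begin{equation}\label{eq:td}
(\rho v)^d=\rho\,\bar v^{\,k}\qquad(\rho\in F,\ v\in S).
\end{equation}
For $b\in K^*$ and $a=b^{q+1}$ consider the binomial
\[\varphi_b(t)=\tr(at^{q+1})+\tr(T(bt^d))=\tr(P_b(t)),\qquad
P_b(t)=|bt|+T(bt^d),\]
and let $G_b$ be the mapping (\ref{eq:G}) for $P=P_b$. We are concerned
with two exponents:
\begin{itemize}
\item $\sigma=3$, for which $k=5$;
\item $\sigma=(q+2)/6$ with $m$ even, for which $k$ equals
$l=(q-1)/3$. This $\sigma$ is the inverse of $6$ modulo $q+1$.
\end{itemize}

Dobbertin \emph{et al.}\ \cite{DoLeCaCaFeGa06} obtained the bentness of
these functions from the bijectivity of certain rational mappings. For
$\sigma=3$ and $m\equiv2\pmod4$ they required $b$ to be a fifth power.
Helleseth, Kholosha and Mesnager \cite{HeKhMe12} showed that $G_b$
normalizes to a Subiaco o-polynomial for the first exponent and to an
Adelaide o-polynomial for the second. Their proof for the first exponent
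expands $(u+z)^d$ term by term and then matches coefficients for a
general $b$, case by case. They removed the fifth-power condition by
appealing to the existence theorem for Subiaco hyperovals
\cite{ChPePiRo96}.

The shortest later account that we know is Abdukhalikov's
\cite[Section~3]{Ab17}. He restricts $P_1$ to $S$, which gives
$1+T(v^5)$ and $1+T(v^{2/3})$, and recognizes the hyperovals from the
polar descriptions in Deorsey's thesis \cite{De15}. Those descriptions
and the bentness are both taken as known. The polar point of view is
pursued in \cite{Ab19,Ab21,AbHo23}.

The proof below relies on none of these results. One argument,
Proposition~\ref{pr:bent}, replaces both the bentness proofs of
\cite{DoLeCaCaFeGa06} and the existence theorems of
\cite{ChPePiRo96,ChOKePe03}. Lemma~\ref{le:two} then reduces the
matching to two values of $b$, where it can be read off. The formulas of
\cite{HeKhMe12} come out exactly. For $4\mid m$ and for the Adelaide
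family, where that paper identifies one member, we identify all members.

Several ingredients are not ours. Computing Walsh values by counting
roots on $S$ is Niho's method \cite{Ni72}, used for these functions in
\cite{DoLeCaCaFeGa06,Ab17}. The passage to o-polynomials is from
\cite{CaMe11}. Treating $k=5$ and $k=l$ together is the idea of the
cyclic $q$-clans \cite{ChOKePe03,ChPa03}. As we recall it, the trace
condition (\ref{eq:cond}) also comes from that theory, and we claim no
novelty for it. Closest in spirit to Proposition~\ref{pr:bent} is the
work of Fisher and Schmidt \cite{FiSc06}, who verify another
parametrization of the Payne and Adelaide ovals by identities on $S$ and
an irreducibility lemma. Our contribution is the direct three-point
argument from (\ref{eq:cond}) to bentness, together with the reduction
to two coefficients.\footnote{We have not compared these arguments with
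the full texts of \cite{Ab19,AbHo23,ChOKePe03,ChPa03,De15,FiSc06}.}

\section{Subiaco and Adelaide Hyperovals}
Each family is built from two functions $f,h$ on $F$ and a constant
$e\in F$. Its members are
\begin{equation}\label{eq:fs}
g(z)=\frac{h(z)}{e}\qquad\text{and}\qquad
f_s(z)=\frac{f(z)+sh(z)+(sz)^{1/2}}{1+es+s^{1/2}},\quad s\in F.
\end{equation}
Only the formulas are borrowed from \cite{ChPePiRo96,ChOKePe03}, in the
form given in \cite{HeKhMe12} with $h=eg$. That the denominators in
(\ref{eq:fs}) are nonzero will be part of the proof.

The three \emph{Subiaco} families involve an element $w\in F^*$. Put
$Q=z^2+wz+1$ and $A=1+w+w^2$.
\begin{itemize}
\item[(i)] For $m$ odd, $w=e=1$ and
\[f=\frac{z^2+z}{Q^2}+z^{1/2},\qquad h=\frac{z^4+z^3}{Q^2}+z^{1/2}.\]
\item[(ii)] For $m\equiv2\pmod4$ and $A=0$, we have $e=w$ and
\[f=\frac{z^4+wz^3+wz^2}{Q^2}+w^2z^{1/2},\qquad
\frac hw=\frac{wz^3+wz^2+z}{Q^2}+w^2z^{1/2}.\]
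\item[(iii)] For any $m$, with $\tr(1/w)=1$ and $A\ne0$, we have
$e=(w^2+w^5+w^{1/2})/(wA)$ and
\begin{align*}
f&=\frac{w^2(z^4+Az^3+Az^2+z)}{Q^2}+z^{1/2},\\
wA\,h&=\frac{w^4z^4+w^3A^2z^3+w^3(1+w^2)z}{Q^2}+(wz)^{1/2}.
\end{align*}
\end{itemize}
In all three cases $\tr(1/w)=1$, so $Q$ is irreducible over $F$. Let $u$
be either of its roots.

The \emph{Adelaide} family involves an element
$\beta\in S\setminus\{1\}$. Here we put $u=\beta^2$ and
$w=T(u)=T(\beta)^2$. Since $l$ is prime to $q+1$, we have
$T(\beta^l)\ne0$.
\begin{itemize}
\item[(iv)] For $m$ even,
$e=T(\beta^l)/T(\beta)+1/T(\beta^l)+1$ and, with
$R=z+T(\beta)z^{1/2}+1$,
\begin{align*}
T(\beta)f&=T(\beta^l)(z+1)
 +\frac{T\big((\beta z+\beta^{-1})^l\big)}{R^{l-1}}+T(\beta)z^{1/2},\\
T(\beta)T(\beta^l)h&=T(\beta^{2l})z
 +\frac{T\big((\beta^2z+1)^l\big)}{R^{l-1}}+T(\beta)z^{1/2}.
\end{align*}
\end{itemize}
Thus in every case $u\in S\setminus\{1\}$ and $T(u)=w$. Substituting
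$z=1$ gives
\begin{equation}\label{eq:at1}
f(1)=1,\qquad h(1)=e,
\end{equation}
where in (iv) one uses $\beta+\beta^{-1}\in F$ and
$\beta^2+1=\beta T(\beta)$.

\begin{theorem}\label{th:main}
Let $\sigma=3$ in cases {\rm(i)--(iii)} and $\sigma=(q+2)/6$ in case
{\rm(iv)}. Define $b_0,b_1\in K$ by
\[\renewcommand{\arraystretch}{1.4}
\begin{array}{c|cccc}
 &{\rm(i)}&{\rm(ii)}&{\rm(iii)}&{\rm(iv)}\\ \hline
b_0&1&u^2&u^{5/2}/w^{1/2}&\beta^l/T(\beta)\\
b_1&u^2&wu^3&u^5/(wA)&\beta^{2l}/\big(T(\beta)T(\beta^l)\big)
\end{array}\]
Then the following hold.
\begin{itemize}
\item[(a)] The function $\varphi_b$ is bent for every $b\in K^*$.
\item[(b)] For $b\in K^*$ put $\lambda=wT(b\bar b_1)$ and
$\nu=wT(b\bar b_0)$. Then
\[G_b(z)=a^{1/2}+T(b\bar u^k)+
\begin{cases}
\lambda(1+es+s^{1/2})f_s(z),\quad s=\nu/\lambda,&\text{if }\lambda\ne0,\\
\nu e\,g(z),&\text{if }\lambda=0.
\end{cases}\]
\item[(c)] The functions $g$ and $f_s$, $s\in F$, are o-polynomials.
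They are exactly the o-polynomials of the functions $\varphi_b$,
$b\in K^*$, in the basis $(u,1)$.
\end{itemize}
\end{theorem}

\section{Bent Functions and Their o-Polynomials}
The two exponents enter this section only through the next lemma.

\begin{lemma}
If $k=5$, or if $m$ is even and $k=l$, then
\begin{equation}\label{eq:cond}
\tr\left(\frac{T(r^k)}{T(r)}\right)=\tr(1)
\qquad\text{for all }r\in S\setminus\{1\}.
\end{equation}
\end{lemma}

\begin{proof}
For $k=5$ the quotient is $T(r)^4+T(r)^2+1$. For even $m$ we have
$3\nmid q+1$, so $r=\theta^3$ with $\theta\in S$, and
$r^l=\theta^{q-1}=\bar\theta^2$. With $p=T(\theta)$ the quotient is
\[\frac{p^2}{p^3+p}=\frac1{p+1}+\frac1{(p+1)^2},\]
whose trace is $0=\tr(1)$.
\end{proof}

\begin{proposition}\label{pr:bent}
Assume {\rm(\ref{eq:cond})} and let $b\in K^*$. Then $\varphi_b$ is
bent, $G_b$ permutes $F$, and $G_b(z)+\gamma z$ is $2$-to-$1$ for every
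$\gamma\in F^*$.
\end{proposition}

\begin{proof}
For $c\in K$ let $n_c$ be the number of zeros of $P_b(t)+T(ct)$ on $S$.
By (\ref{eq:td}), these are the solutions $v\in S$ of
\begin{equation}\label{eq:root}
|b|+T(b\bar v^k)=T(cv).
\end{equation}
We claim that $n_c\le2$. Suppose that $v_1,v_2,v_3$ are distinct
solutions, and set
\begin{gather*}
r_1=v_2\bar v_3,\quad r_2=v_3\bar v_1,\quad r_3=v_1\bar v_2,\qquad
p_i=T(r_i)\in F^*,\\
D=p_1+p_2+p_3,\qquad W_j=p_1v_1^j+p_2v_2^j+p_3v_3^j.
\end{gather*}
By (\ref{eq:polar}),
\begin{equation}\label{eq:NW}
N(W_j)=D^2+p_1p_2p_3\sum_{i=1}^3\frac{T(r_i^j)}{T(r_i)}.
\end{equation}
The six monomials of $W_1$ cancel in pairs. Hence $W_1=0$, and
(\ref{eq:NW}) with $j=1$ gives $D^2=p_1p_2p_3\ne0$. Multiply
(\ref{eq:root}) at $v_i$ by $p_i$ and sum over $i$ to get
\[|b|D+T(b\overline{W}_k)=T(cW_1)=0.\]
So $y=b\overline{W}_k/(|b|D)$ has $T(y)=1$. But (\ref{eq:NW}) and
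(\ref{eq:cond}) give
\[\tr(N(y))=\tr\Big(1+\sum_{i=1}^3\frac{T(r_i^k)}{T(r_i)}\Big)
=4\tr(1)=0,\]
contrary to (\ref{eq:one}). This proves the claim.

The $q+1$ lines $vF$, $v\in S$, cover each nonzero element of $K$ once,
so
\[\hat\chi_{\varphi_b}(c)=-q+\sum_{v\in S}\sum_{\rho\in F}
(-1)^{\tr(\rho(P_b(v)+T(cv)))}=q(n_c-1).\]
Each of the $q^2$ terms in Parseval's identity is therefore at most
$q^2$, and so equals $q^2$. Thus $\varphi_b$ is bent and
$n_c\in\{0,2\}$ for all $c$.

Given $\gamma,\delta\in F$, choose $c$ with $T(c)=P_b(1)+\gamma$ and
$T(cu)=\delta$. Then $P_b(t)+T(ct)$ equals $\gamma$ at $t=1$, and equals
$G_b(z)+\gamma z+\delta$ at $t=u+z$. These $q+1$ points represent the
same lines as $S$ does, so exactly $n_c$ of them are zeros. Hence
$G_b(z)+\gamma z=\delta$ has one solution if $\gamma=0$, and none or two
if $\gamma\ne0$.
\end{proof}

This proves Theorem~\ref{th:main}(a) for every $m$. In particular, $b$
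need not be a fifth power.

\begin{remark}
The proposition also covers the remaining binomial of
\cite{DoLeCaCaFeGa06}, where $m$ is odd and $4\sigma\equiv1\pmod{q+1}$.
There $k\equiv-1/2$, and
$T(r^k)/T(r)=T(r)^{-1/2}=N(r/T(r))^{1/4}$ has trace $1=\tr(1)$ by
(\ref{eq:one}).
\end{remark}

To identify the o-polynomials, put $E_b(z)=G_b(z)+G_b(0)$. Since
$|u+z|=z+(wz)^{1/2}+1$, we have $G_b(0)=a^{1/2}+T(b\bar u^k)$ and
\begin{equation}\label{eq:E}
E_b(z)=|b|(wz)^{1/2}+T\Big(b\big((u+z)^d+u^d+z\big)\Big).
\end{equation}

\begin{lemma}\label{le:two}
Parts {\rm(b)} and {\rm(c)} of Theorem~\ref{th:main} follow from
\begin{equation}\label{eq:check}
E_{b_0}=f,\qquad E_{b_1}=h,\qquad wT(b_0\bar b_1)=1.
\end{equation}
\end{lemma}

\begin{proof}
The form $T(x\bar y)$ is $F$-bilinear and alternating. So the last
equality shows that $(b_0,b_1)$ is a basis of $K$ over $F$, and that
$b=\lambda b_0+\nu b_1$ with $\lambda,\nu$ as in the theorem. The second
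term of (\ref{eq:E}) is $F$-linear in $b$, while (\ref{eq:polar}) gives
$|b|=\lambda|b_0|+\nu|b_1|+(\lambda\nu/w)^{1/2}$. Therefore
\[E_b(z)=\lambda f(z)+\nu h(z)+(\lambda\nu z)^{1/2}.\]
By Proposition~\ref{pr:bent}, for every $(\lambda,\nu)\ne(0,0)$ we have
$E_b(1)\ne0$, and $E_b/E_b(1)$ is an o-polynomial. By (\ref{eq:at1}),
$E_b(1)=\lambda+\nu e+(\lambda\nu)^{1/2}$. The choices
$(\lambda,\nu)=(0,1)$ and $(1,s)$ show that the denominators in
(\ref{eq:fs}) are nonzero. Now $E_b/E_b(1)$ is $f_{\nu/\lambda}$ if
$\lambda\ne0$ and is $g$ if $\lambda=0$. This is (b), and (c) follows
because every nonzero pair $(\lambda,\nu)$ occurs.
\end{proof}

It remains to verify (\ref{eq:check}) in the four cases. After each
verification we note how part (b) specializes to the formula of
\cite{HeKhMe12}.

\section{Bent Functions from Subiaco Hyperovals}
Let $\sigma=3$ and $t=u+z$. Then $\bar t=t+w$ and $t\bar t=Q$, so
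$t^d=\bar t^{\,3}/t^2=\bar t+w^2\bar t/t^2$. In particular
$u^d=\bar u+w^2\bar u^3$, and
\[t^d+u^d+z=w^2\,\frac{\bar t+\bar u^3t^2}{t^2}
=w^2\,\frac{(z+\bar u^3z^2)(z^2+\bar u^2)}{Q^2}.\]
Write $\tau_j=T(u^j)=\tau_{-j}$ for an integer or half-integer $j$. Then
(\ref{eq:E}) becomes
\begin{equation}\label{eq:Sub}
E_{u^j}(z)=w^2\,
\frac{\tau_{j-3}z^4+\tau_jz^3+\tau_{j-5}z^2+\tau_{j-2}z}{Q^2}+(wz)^{1/2}.
\end{equation}
Denote the coefficient list $(\tau_{j-3},\tau_j,\tau_{j-5},\tau_{j-2})$
by $C_j$. The values we need are
\[\tau_0=0,\quad\tau_1=w,\quad\tau_2=w^2,\quad\tau_3=w(1+w^2),\quad
\tau_5=wA^2,\quad\tau_{j/2}=\tau_j^{1/2}.\]

\subsection{$m$ odd}
In case (i), $C_0=(0,0,1,1)$ and $C_2=(1,1,0,0)$. So (\ref{eq:Sub})
gives $E_1=f$ and $E_{u^2}=h$. Also $wT(b_0\bar b_1)=\tau_2=1$, and
(\ref{eq:check}) holds.

Here $u^3=1$ and $E_b(1)=|\lambda+\nu u^2|=a^{1/2}$. Part (b) reads
$G_b=a^{1/2}+T(bu)+a^{1/2}f_s$ with $s=T(b)/T(bu)$, where $g$ replaces
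$f_s$ if $T(bu)=0$.

\subsection{$m\equiv2\pmod4$}
In case (ii), $w^3=1$ and $w^{1/2}=w^2$. We have $C_2=(w,w^2,w^2,0)$ and
$C_3=(0,w^2,w^2,w)$. So $E_{u^2}=f$ and $E_{u^3}=h/w$. Also
$wT(b_0\bar b_1)=w^2\tau_1=1$. Since $E_{xb}=xE_b$ for $x\in F^*$,
(\ref{eq:check}) holds.

Here $\tau_5=0$, that is, $u^5=1$. Part (b) has constant term
$a^{1/2}+T(b)$, with $\lambda=T(b(u^4+1))$ and $\nu=w^2T(b(u+1))$. If
$\lambda=0$, then $\nu e=bu^2$.

\subsection{$m$ arbitrary}
In case (iii), $C_{5/2}=w^{1/2}(1,A,A,1)$ and
$C_5=(w^2,wA^2,0,w(1+w^2))$. So $E_{u^{5/2}}=w^{1/2}f$ and
$E_{u^5}=wA\,h$. Also $wT(b_0\bar b_1)=\tau_{5/2}/(w^{1/2}A)=1$, and
(\ref{eq:check}) holds.

If $4\mid m$, then $5\nmid q+1$, so every $u\in S\setminus\{1\}$ has
$\tau_5\neq0$ and falls under this case. For $b=1$ we get
$\lambda=\nu=wA$ and
\[G_1=1+T(u^5)+(w^2+w^5+w^{1/2})f_1.\]
This $f_1$ is called $f_0$ in \cite{HeKhMe12}, where the parameter of
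family (iii) is shifted by $1$.

\section{Bent Functions from Adelaide Hyperovals}
In case (iv), $k=l$, and (\ref{eq:td}) says that
$t^d=\bar t^{\,l}/|t|^{l-1}$ for $t\ne0$. For $t=u+z$ we have
$\bar t=z+\beta^{-2}$ and $|t|=R$. So (\ref{eq:E}) becomes
\[E_b(z)=T(b)z+T(b\beta^{-2l})
+\frac{T\big(b(z+\beta^{-2})^l\big)}{R^{l-1}}+|b|T(\beta)z^{1/2}.\]
At $b=\beta^l$ and $b=\beta^{2l}$ this gives the two right-hand sides in
(iv). Hence $E_{b_0}=f$ and $E_{b_1}=h$. Finally,
$wT(b_0\bar b_1)=T(\beta^{-l})/T(\beta^l)=1$. This verifies
(\ref{eq:check}) and completes the proof of Theorem~\ref{th:main}.

For $b=1$ we get $\lambda=\nu=T(\beta)T(\beta^l)$, and part (b) is the
last formula of \cite{HeKhMe12}:
\[G_1=1+T(\beta^{2l})+eT(\beta)T(\beta^l)f_1.\]

\end{document}
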